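\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\check R}
\newcommand{\m}{\mathfrak m}
\newcommand{\tr}{\mathfrak t}
\newcommand{\wt}{\widetilde}

\title{Open multi-species exclusion processes\\ with unequal hopping rates and integrable boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the integrable reservoirs of the totally asymmetric exclusion process with any number of species and species-dependent exchange rates. The bulk is Cantini's model, which allows three arbitrary rates in the two-species case. Among the boundaries whose moves follow the direction of the bulk, those that come from the reflection equation form three explicit families. Some of them exist only for unequal rates. It follows that an integrable model whose reservoirs can convert every species into every other must have equal bulk rates. Commuting local charges are constructed for all the models, and the stationary state of an example with $2n$ species is computed exactly.
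\end{abstract}

\section{Introduction}

An exclusion process placed between two reservoirs is one of the few systems far from equilibrium whose stationary state can be written down \cite{DEHP,BE}. With one species of particles, all boundary rates preserve integrability. With several species this is no longer true, and the admissible rates are selected by the reflection equation \cite{Skl}.

Crampe, Mallick, Ragoucy and Vanicat solved this equation for two species of particles \cite{CMRV}. They found four families of boundaries, both for the partially asymmetric process (ASEP) and for the totally asymmetric one (TASEP). Families for any number of species followed in \cite{CFRV}, and several of these models have since been solved \cite{CEMRV,CGGW,FRV,ZWG}. In these works all pairs of species exchange at the same rate.

Equal rates are not needed for integrability in the bulk. Cantini showed that the two-species TASEP satisfies the Yang--Baxter equation for arbitrary rates, and he found a version with $N$ species and $2N-3$ parameters \cite{C08,C16}. It contains the models of Karimipour \cite{Kar} and of Lam and Williams \cite{LW}. Finding integrable boundaries for unequal rates was posed as an open problem in \cite{CMRV}, already for two species. The difficulty is that the $R$-matrix depends on its two spectral parameters separately. The Baxterisation of the Hecke algebra does not apply, and the way in which a boundary reflects the spectral parameter is itself unknown.

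We solve this problem for every $N$ and for all positive bulk rates, degenerate ones included. As in the TASEP classification of \cite{CMRV}, we keep the boundaries whose moves follow the direction of the bulk. We assume neither that the $K$-matrix is rational, nor that it is unitary or Markovian, nor that the reflection is a M\"obius map.

Section~\ref{sec:rules} lists the integrable rules, draws their consequences and relates them to earlier work. Section~\ref{sec:K} proves the classification and constructs the conserved charges. Section~\ref{sec:example} solves one of the new models by a matrix Ansatz. We end with some open questions.

\section{Integrable dynamics for the open TASEP with unequal rates}\label{sec:rules}

\subsection{The general case}

Each of the $L$ sites holds one particle of species $1,\dots,N$, where $N\ge2$ and species $1$ stands for the holes. Neighbouring particles are exchanged according to
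\begin{equation}\label{bulk}
 b\,a\ \xrightarrow{\ r_{ba}\ }\ a\,b,\qquad r_{ba}=x_b+y_a>0,\qquad b>a .
\end{equation}
The rates determine the real numbers $x_2,\dots,x_N$ and $y_1,\dots,y_{N-1}$ up to a shift $(x_b,y_a)\to(x_b+\theta,y_a-\theta)$. We call a choice of $\theta$ a \emph{gauge}.

At the first site, species $a$ turns into species $b$ at rate $B_{ba}\ge0$. The boundary is \emph{forward} if this happens only for $a<b$. It is \emph{integrable} if $B$ comes from a solution of the reflection equation, in the sense made precise in Section~\ref{sec:def}.

All the solutions are built from one pattern. Let $I$ be an interval of species and $p$ a real number. Choose $s\in I$ such that $y_s+p>0$ and $y_a+p\ge0$ for all $a\le s$ in $I$. The \emph{sources} are the species $a\le s$ of $I$ with $y_a+p>0$. A \emph{nest} on $I$ with parameter $p$ is a set of transitions
\begin{equation}\label{nest}
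 a\ \xrightarrow{\ y_a+p\ }\ \pi(a),
\end{equation}
where $\pi$ is a non-increasing map from the sources to $\{b\in I:b>s\}$ that satisfies
\begin{equation}\label{nestcond}
 x_{\pi(a)}=y_a\quad\text{for every source},\qquad y_{\pi(a)}=x_a\quad\text{whenever }\pi(a)<\max\pi .
\end{equation}

\begin{theorem}\label{main}
A non-zero forward left boundary is integrable if and only if, in some gauge, it belongs to one of three families.

\smallskip\noindent\textbf{Family I} consists of the nests on $\{1,\dots,N\}$.

\smallskip\noindent In the other two families there are an integer $t\ge1$, a number $w$, and a nest on $\{t+1,\dots,N\}$ all of whose sources satisfy $x_a=y_a=w$. Let $p$ be its parameter and $\ell$ its lowest source. The species $a\le t$ obey the following rules.

\smallskip\noindent\textbf{Family II.} Here $\ell=t+1$, $p<w$, and $y_a=w$ for $a\le t$. Each $a\le t$ has the two transitions
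\[
 a\ \xrightarrow{\ w-p\ }\ \ell,\qquad a\ \xrightarrow{\ w+p\ }\ \pi(\ell).
\]
\textbf{Family III.} Here $y_a=-p$ for $a\le t$, and $1,\dots,t$ are the sources of a second nest, on $\{1,\dots,\ell-1\}$, with parameter $w$.

\smallskip\noindent In each case the $K$-matrix is unique up to a scalar factor and is given by \eqref{Kexpl}. In the gauge above, the reflection of the spectral parameter is $u\mapsto-u$.
\end{theorem}

Right boundaries are obtained by the mirror symmetry, which reverses the lattice, sends $a$ to $N+1-a$ and exchanges $x_b$ with $y_{N+1-b}$. Every boundary transition between species $a<b$ satisfies $x_b=y_a$, so a non-zero boundary fixes the gauge. We call the open model integrable if both boundaries are integrable in the same gauge, that is, with the same reflection. A closed boundary is compatible with every gauge.

Here are two examples. Take the species $-n<\dots<-1<1<\dots<n$. Family I contains the model
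\begin{equation}\label{signed}
 r_{ba}=z_b+z_{-a},\qquad \text{left: } -b\xrightarrow{\ z_b+p\ }b,\qquad \text{right: } b\xrightarrow{\ z_b+\bar p\ }-b\qquad(1\le b\le n),
\end{equation}
with $2n-1$ free bulk parameters $z_{1-n},\dots,z_n$ and two boundary parameters. Family III first appears for $N=4$. If $y_1=x_2=y_2=w'$ and $x_3=y_3=x_4=w>w'$, it gives $1\to2$ at rate $w+w'$ together with $3\to4$ at rate $w-w'$.

\subsection{The two-species case}

For $N=3$, any three positive rates $r_{21},r_{31},r_{32}$ have the form \eqref{bulk}. Theorem~\ref{main} gives five left boundaries. The last column records the gauge.
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.6}
\begin{array}{|c|c|c|c|}\hline
 &\text{transitions}&\text{bulk rates}&x_3-y_1\\ \hline
 L_1&1\xrightarrow{\ \alpha\ }2&\text{arbitrary}&r_{31}-r_{21}\\
 L_2&1\xrightarrow{\ r-\alpha\ }2,\quad1\xrightarrow{\ \alpha\ }3,\quad2\xrightarrow{\ \alpha\ }3&r_{21}=r_{31}=r_{32}=r>\alpha&0\\
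 L_3&1\xrightarrow{\ \alpha\ }3,\quad2\xrightarrow{\ \alpha\ }3&r_{31}=r_{32}&0\\
 L_4&1\xrightarrow{\ \alpha\ }3&\text{arbitrary}&0\\
 L_5&2\xrightarrow{\ r_{32}-r_{31}\ }3&r_{32}>r_{31}&r_{32}-r_{31}\\ \hline
\end{array}
\end{equation}
At equal rates, $L_1,\dots,L_4$ are the TASEP boundaries of \cite{CMRV} and $L_5$ disappears. The right boundaries $R_1,\dots,R_5$ follow by exchanging $1\leftrightarrow3$ in the transitions and $r_{21}\leftrightarrow r_{32}$ in the rates, and by changing the sign of the last column.

The semi-permeable model $L_4/R_4$ is therefore integrable for all values of its five rates. The left boundary of the bridge model \cite{EFGM} has the moves $1\to2$ and $2\to3$ only. It is absent from \eqref{table}, so no choice of bulk rates makes it a solution of the reflection equation for this $R$-matrix.

\subsection{Permeable boundaries}

Draw an arrow $a\to b$ for each transition of either boundary. We call the model \emph{fully permeable} if this graph on the $N$ species is strongly connected. Such integrable models exist at equal rates \cite{CMRV,CFRV}. The classification shows that there are no others.

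\begin{corollary}\label{rigid}
If an integrable model with forward boundaries is fully permeable, then all the rates $r_{ba}$ are equal.
\end{corollary}

\begin{proof}
Let $N\ge3$. Give an arrow between $a<b$ the weight $x_b=y_a$. Two consecutive arrows have the same weight. Indeed, if they belong to different boundaries they share an $x$ or a $y$, and otherwise they are the arrows $a\to\ell\to\pi(\ell)$ of family II or their mirror images. So all arrows have one weight $w$. This excludes family III, whose two nests have weights $-p<w$.

Suppose both boundaries are in family I. The left arrows go from $[1,s]$ into $[s+1,N]$, and the right arrows from some $[\bar s,N]$ into $[1,\bar s-1]$. Every species needs an incoming and an outgoing arrow. Hence $\bar s=s+1$, and the two non-increasing maps are defined on these whole intervals and are onto. They are then mutually inverse bijections, and the graph is a union of $2$-cycles. This is impossible for $N\ge3$.

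By symmetry we may assume that the left boundary is in family II. Species $N$ must be a left target, so $\max\pi=N$. By \eqref{nestcond}, every left target $b$ has $x_b=w$, and also $y_b=w$ if $b<N$. Every right target $a$ has $y_a=w$. We claim that also $x_a=w$ if $a>1$. If the right boundary is in family II, this is the mirror image of what we just proved. If it is in family I, note that $1$ is a right target. By \eqref{nestcond}, a right arrow $b\to a$ with $a>1$ then has $x_a=y_b$, and $b<N$. The source $b$ is not a right target, so it is a left target and $y_b=w$. This proves the claim. Since every species is a target, all rates equal $2w$.
\end{proof}

\subsection{Comparison with previous works}

The closest results are the two-species classification of \cite{CMRV} and the $\binom{N+1}{3}$ two-parameter families of \cite{CFRV}, whose completeness was conjectured there. Solutions for quantum affine $R$-matrices are classified in \cite{RV}, and triangular solutions of higher spin are given in \cite{KM}. None of these allows unequal rates.

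At equal rates there are $\sum_{s=1}^{N-1}\binom{N-1}{s}=2^{N-1}-1$ shapes of nests on $N$ species. Adding family II, Theorem~\ref{main} then gives $2^N-N-1$ one-parameter families, which for large $N$ is far more than the list of \cite{CFRV}.

Our restriction to a totally asymmetric bulk comes from Section~3 of \cite{C16}. Within the Baxterised form used there, hopping in both directions leaves only the homogeneous ASEP.

Open models with unequal rates have been studied by matrix products and couplings \cite{Kar,ALS} and by hydrodynamics \cite{CZ,SZ}. To our knowledge, their reflection equation has not been solved before.

\section{$K$-matrices and commuting charges}\label{sec:K}

\subsection{Integrability of the open model}\label{sec:def}

The Markov matrix is
\[
 M=B_1+\sum_{i=1}^{L-1}\m_{i,i+1}+\bar B_L .
\]
Here $\m|b,a\rangle=r_{ba}(|a,b\rangle-|b,a\rangle)$ for $b>a$, and $\m|b,a\rangle=0$ otherwise. The columns of $B$ and $\bar B$ sum to zero. Put $\phi_{ba}(u)=(u-x_b)/(u+y_a)$ for $b>a$ and $\phi_{ba}=1$ for $b\le a$. The $R$-matrix is
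\begin{equation}\label{Rmat}
 \R(u,v)|b,a\rangle=\lambda_{ba}(u,v)|b,a\rangle+g_{ba}(u,v)|a,b\rangle,\qquad \lambda_{ba}(u,v)=1-g_{ba}(u,v)=\frac{\phi_{ba}(u)}{\phi_{ba}(v)} .
\end{equation}
We write $\R_i$ for its action on sites $i,i+1$. By \cite[Section 3]{C16}, it satisfies
\begin{equation}\label{YBE}
 \R_1(v,z)\R_2(u,z)\R_1(u,v)=\R_2(u,v)\R_1(u,z)\R_2(v,z).
\end{equation}
Moreover $\R(u,v)=\R(u,\infty)\R(v,\infty)^{-1}$ and $\R(u,\infty)=1+\m/u+O(u^{-2})$.

We say that $B$ is \emph{integrable} if there are a function $\bar u=-u+c_0+O(1/u)$ and a matrix $K(u)=1+2B/u+O(u^{-2})$, with convergent expansions near $u=\infty$, such that
\begin{equation}\label{RE}
 \R(v,u)\,K_1(v)\,\R(u,\bar v)\,K_1(u)=K_1(u)\,\R(v,\bar u)\,K_1(v)\,\R(\bar u,\bar v).
\end{equation}
Every analytic involution that fixes $\infty$, except the identity, has the form assumed for $\bar u$. When $x_b=y_a=\frac12$ and $\bar u=-u$, equation \eqref{RE} is the reflection equation of \cite{CMRV} in the variable $(u-\frac12)/(u+\frac12)$.

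\begin{lemma}\label{tri}
If $B$ is forward and integrable, then $K$ is lower triangular. After division by $K_{NN}$, its columns sum to $1$.
\end{lemma}

\begin{proof}
The terms of order $1/v$ in \eqref{RE} give
\begin{equation}\label{first}
 H(u)K_1(u)=K_1(u)H(\bar u),\qquad \R(v,u)K_1(v)\R(u,\bar v)=1+\frac2vH(u)+O(v^{-2}).
\end{equation}
The matrix $H(u)$ has zero column sums and never lowers the sum of the two labels. Also $H(\infty)=\m+B_1$.

Suppose that the strictly upper part of $K$ is non-zero, with leading term $\Delta u^{-n}$. The label-lowering part of \eqref{first} at order $u^{-n}$ is $[\m,\Delta_1]+C_1=0$, where $C$ is the strictly upper part of $[B,\Delta]$. For $a<b$, its entry from $|b,j\rangle$ to $|a,j\rangle$ reads
\[
 (r_{bj}\mathbf 1_{b>j}-r_{aj}\mathbf 1_{a>j})\Delta_{ab}+C_{ab}=0 .
\]
Taking $j=b$ and then $j=a$ gives $\Delta_{ab}=0$, a contradiction.

Now normalise $K_{NN}=1$, which does not change $B$. Let $\mathbf e=(1,\dots,1)$ and suppose that $\mathbf eK-\mathbf e$ has a non-zero leading term $\delta\,u^{-n}$. Then $\delta_N=0$. Multiplying \eqref{first} on the left by $\mathbf e\otimes\mathbf e$ gives $(\delta\otimes\mathbf e)(\m+B_1)=0$. On $|b,b\rangle$ this says $\delta B=0$. On $|b,a\rangle$ with $b>a$ it then says $\delta_a=\delta_b$. Hence $\delta=0$, a contradiction.
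\end{proof}

From now on $K$ is normalised in this way and $d_a=K_{aa}$. An \emph{arrow} $a\to b$ is an entry $K_{ba}\not\equiv0$ with $a<b$. We use the notation
\[
 [\alpha]=\frac{u-\alpha}{u+\alpha},\qquad\text{so that}\qquad [\alpha][-\alpha]=1,\qquad\frac{1-[\alpha][\beta]}{1+[\alpha][\beta]}=\frac{(\alpha+\beta)u}{u^2+\alpha\beta}.
\]
The last identity shows that
\begin{equation}\label{cancel}
 [\alpha][\beta]=[\gamma][\delta]\ne1\quad\Longrightarrow\quad\{\alpha,\beta\}=\{\gamma,\delta\}.
\end{equation}

The solutions of Theorem~\ref{main} can now be written down. Set $t=0$ in family I, and let $s$ be the highest source. Put $p_a=w$ for $a\le t$, $p_a=p$ for $t<a\le s$, and $p_a=-y_a$ for $s<a<N$. The non-zero entries of $K$ are
\begin{equation}\label{Kexpl}
\begin{aligned}
 &d_a=[y_a][p_a]\quad(a<N),\qquad d_N=1,\\
 &K_{\pi(a),a}=1-d_a=\frac{2(y_a+p_a)u}{(u+y_a)(u+p_a)}&&\text{for each source $a$ of a nest},\\
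 &K_{\ell a}=d_\ell-d_a,\qquad K_{\pi(\ell),a}=1-d_\ell&&\text{for $a\le t$ in family II}.
\end{aligned}
\end{equation}
Their terms of order $1/u$ give the stated rates.

\subsection{The reflection equation in components}\label{sec:comp}

A prime on a function of $u$ means that it is evaluated at $v$, and a tilde exchanges $u$ and $v$. The symbol $\propto$ denotes equality up to a non-zero constant. Write $G_{ba}=g_{ba}(u,\bar v)$, $\bar\lambda_{ba}=\lambda_{ba}(\bar u,\bar v)$ and $\bar g_{ba}=g_{ba}(\bar u,\bar v)$. The entry of $K_1(v)\R(u,\bar v)K_1(u)$ from $|i,j\rangle$ to $|k,l\rangle$ is
\[
 S^{kl}_{ij}=\delta_{lj}T^j_{ki}+G_{lj}K'_{kj}K_{li},\qquad T^j_{ki}=\sum_mK'_{km}\lambda_{mj}(u,\bar v)K_{mi}.
\]
The component $(ij\to kl)$ of \eqref{RE} is
\begin{equation}\label{comp}
 \lambda_{kl}(v,u)S^{kl}_{ij}+g_{lk}(v,u)S^{lk}_{ij}=\bar\lambda_{ij}\wt S^{kl}_{ij}+\bar g_{ij}\wt S^{kl}_{ji}.
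\end{equation}

\paragraph{The reflection map.}
If $B\neq0$ there is an arrow $a\to b$. For any arrow, the component $(aa\to bb)$ gives $G_{ba}=\wt G_{ba}$. So $\phi_{ba}(u)\phi_{ba}(\bar u)$ is constant, and it equals $1$ at infinity. This means that $\bar u=x_b-y_a-u$. A change of gauge is a shift of the spectral parameter. We choose it so that
\begin{equation}\label{arrow}
 \bar u=-u,\qquad x_b=y_a>0\quad\text{for every arrow }a\to b .
\end{equation}
For all $b>a$ we then have
\begin{align*}
 G_{ba}&=\frac{r_{ba}(u+v)}{(u+y_a)(v+x_b)},& g_{ba}(v,u)&=\frac{r_{ba}(u-v)}{(v+y_a)(u-x_b)},\\
 \bar\lambda_{ba}&=\frac{(u+x_b)(v-y_a)}{(u-y_a)(v+x_b)},&\bar g_{ba}&=\frac{r_{ba}(u-v)}{(u-y_a)(v+x_b)} .
\end{align*}
We now go through all the components, according to how many labels the initial and final pairs share. Components that lower the sum of the labels vanish by triangularity.

\paragraph{Both labels shared.}
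The only component that is not an identity is $(ba\to ab)$ with $a<b$:
\[
 G_{ba}d'_ad_b+g_{ba}(v,u)\lambda_{ba}(u,-v)d_bd'_b=\bar\lambda_{ba}\wt G_{ba}d_ad'_b+\bar g_{ba}d_ad'_a .
\]
With $d_a/d_b=[y_a](1-h)/(1+h)$ it reduces to $uh(u)=vh(v)$. It is therefore equivalent to
\begin{equation}\label{D}
 d_a/d_b=[y_a][\kappa_{ab}]\quad\text{for some constant }\kappa_{ab}.
\end{equation}

\paragraph{One label shared.}
Let the pair $\{a,j\}$ become $\{b,j\}$, with $a<b$. The components $(aj\to jb)$ for $j<b$ and $(ja\to bj)$ for $j>a$ are, respectively,
\begin{align*}
 G_{bj}d'_jK_{ba}+g_{bj}(v,u)T^j_{ba}&=\bar\lambda_{aj}\wt G_{bj}d_jK'_{ba},\\
 \lambda_{bj}(v,u)G_{ja}d_jK'_{ba}&=\bar\lambda_{ja}\wt G_{ja}d'_jK_{ba}+\bar g_{ja}\wt T^j_{ba}.
\end{align*}
Exchange $u$ and $v$ in the second one. By \eqref{arrow}, both then take the form
\begin{equation}\label{A}
 (u+v)\,(f_jK'_{ba}-f'_jK_{ba})=(u-v)\,\frac{\phi_{aj}(-v)}{\phi_{bj}(u)}\,T^j_{ba},\qquad
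 f_j=\begin{cases}d_j\,\phi_{aj}(-u)\,\dfrac{u+y_j}{u+x_b},&j<b,\\[2mm] d_j\,[y_a],&j\ge b.\end{cases}
\end{equation}
The component $(aj\to bj)$ says that $\phi_{aj}(-v)T^j_{ba}/\phi_{bj}(u)$ is symmetric in $u$ and $v$. This follows from \eqref{A}, whose left side is antisymmetric. For $a<j<b$, the two terms of $(ja\to jb)$ that contain $d_jK'_{ba}$ cancel and leave
\begin{equation}\label{chain}
 G_{ba}K'_{ja}K_{bj}=\bar\lambda_{ja}\wt G_{ba}K_{ja}K'_{bj}.
\end{equation}
In the remaining components of this group, both sides vanish.

Call an arrow $a\to b$ \emph{direct} if there is no path $a\to m\to b$. For such an arrow, \eqref{A} can be solved at once.

\begin{lemma}\label{direct}
Assume \eqref{D}. Let $a\to b$ be direct, and put $y=y_a$ and $\kappa=\kappa_{ab}$. Then \eqref{A} holds for all $j$ if and only if
\begin{equation}\label{shape}
 K_{ba}\propto\frac{u\,d_b}{(u+y)(u+\kappa)}
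\end{equation}
and, for every $j$, the function $F_j$ below is a polynomial with constant term $-e_j\kappa$. Here $D_j=d_j/d_b$.
\begin{equation}\label{F}
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|c|c|c|}\hline
 &F_j&e_j&\text{two solutions }D_j\\ \hline
 j<a&(u+\kappa)(u+x_a)D_j/[y_j]&x_a&[y_j][\kappa],\quad[y_j][x_a]\\
 a\le j<b&(u+\kappa)(u+y_j)D_j&-y_j&1,\quad[y_j][\kappa]\\
 j\ge b&(u+\kappa)(u-y)D_j&y&1,\quad[\kappa][-y]\\ \hline
\end{array}
\end{equation}
\end{lemma}

\begin{proof}
Only $m=a$ and $m=b$ contribute to $T^j_{ba}$, and $\phi_{aj}/\phi_{bj}=(u-e_j)/(u-y)$. Write $K_{ba}=\eta(u)\,u\,d_b/((u+y)(u+\kappa))$. Then \eqref{A} becomes
\[
 (u+v)(v\eta'F_j-u\eta F'_j)=(u-v)\big(v\eta'(u-e_j)(u-\kappa)+u\eta\,(v+e_j)(v+\kappa)\big).
\]
For $j=b$ this reduces to $uv(u-y)(v+\kappa)(\eta'-\eta)=0$, so $\eta$ is constant. For general $j$ it then reads $vF_j-uF'_j=(u-v)(uv+e_j\kappa)$. This holds exactly when $F_j=u^2+Cu-e_j\kappa$ for some constant $C$. Since $F_j\sim u^2$ at infinity, the lemma follows.
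\end{proof}

\paragraph{No label shared.}
Let the initial labels be $i\le j$ and the final ones $k\le l$. The components $(ij\to lk)$, $(ij\to kl)$, $(ji\to lk)$ and $(ji\to kl)$ are
\begin{align}
 \lambda_{lk}(v,u)G_{kj}K'_{lj}K_{ki}&=\wt G_{kj}K_{lj}K'_{ki},\label{E1}\\
 G_{lj}K'_{kj}K_{li}+g_{lk}(v,u)G_{kj}K'_{lj}K_{ki}&=\wt G_{lj}K_{kj}K'_{li},\label{E2}\\
 \lambda_{lk}(v,u)G_{ki}K'_{li}K_{kj}&=\bar\lambda_{ji}\wt G_{ki}K_{li}K'_{kj}+\bar g_{ji}\wt G_{kj}K_{lj}K'_{ki},\label{E3}\\
 G_{li}K'_{ki}K_{lj}+g_{lk}(v,u)G_{ki}K'_{li}K_{kj}&=\bar\lambda_{ji}\wt G_{li}K_{ki}K'_{lj}+\bar g_{ji}\wt G_{lj}K_{kj}K'_{li}.\label{E4}
\end{align}
They constrain pairs of arrows, and the variables separate in each case.
\begin{itemize}
\item[(P1)] \emph{Common source}, $i\to k$ and $i\to l$ with $k<l$. Equation \eqref{E1} gives
\[K_{li}\propto K_{ki}\,\frac{u+y_k}{u-x_l}.\]
The other equations follow from $\lambda+g=1$.
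\item[(P2)] \emph{Common target}, $i\to k$ and $j\to k$. Equation \eqref{E1} gives $K_{ki}\propto K_{kj}$. The others follow from $y_i=y_j$ and $\bar\lambda+\bar g=1$.
\item[(P3)] \emph{Successive arrows}, $i\to k$ and $j\to l$ with $k\le j$. If $k<j$, only \eqref{E4} is non-trivial. If $k=j$, the same equation is \eqref{chain}. It gives
\[K_{lj}\propto K_{ki}\,\frac{(u+y_i)(u+x_j)}{(u-y_i)(u+y_j)}.\]
\item[(P4)] \emph{Crossing or nested arrows}, $i<j<k<l$. By \eqref{E2}, the crossing pair $i\to k$, $j\to l$ can occur only together with the nested pair $i\to l$, $j\to k$. Suppose that the nested pair occurs without the crossing pair. Then \eqref{E1} is trivial, and \eqref{E2} and \eqref{E3} give in turn
\[(u+y_i)K_{li}\propto(u+y_j)K_{kj},\qquad y_k=x_j .\]
Under these conditions $g_{lk}(v,u)=\bar g_{ji}$ and $G_{ki}=\wt G_{lj}$, so \eqref{E4} holds.
\end{itemize}
These conditions are necessary and sufficient for \eqref{chain} and \eqref{E1}--\eqref{E4}, except when all four arrows of (P4) are present. In that case we only need one observation. If $K_{ki}=K_{kj}$ and $K_{li}=K_{lj}$, then $y_i=y_j$ and the four equations reduce to (P1).

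\subsection{Classification of the Markovian $K$-matrices}

We now prove Theorem~\ref{main}. Steps 1 to 3 show that a solution with $B\ne0$ has the form \eqref{Kexpl}, and Step 4 proves the converse.

By \eqref{D} with $b=N$, we have $d_a=[y_a][p_a]$ for $a<N$ and some constants $p_a$. The total rate out of $a$ is $y_a+p_a\ge0$, and $d_a=1$ exactly when it vanishes.

\paragraph{Step 1: one column.}
Suppose three arrows leave one species, towards $k<l<m$. Applying (P1) to the three pairs gives $x_l+y_l=0$. But $x_l=x_m$ by \eqref{arrow}, so $r_{ml}=0$, which is excluded. Hence at most two arrows leave any species.

Let $a\to b$ be the arrow from $a$ with the lowest target. It is direct. Put $y=y_a$ and $\kappa=\kappa_{ab}$, so that $d_b=[p_a][-\kappa]$. By \eqref{shape},
\begin{equation}\label{shape2}
 K_{ba}=\frac{C\,u\,(u-p_a)}{(u+y)(u+p_a)(u-\kappa)},\qquad C\ne0 .
\end{equation}
If this is the only arrow from $a$, it equals $1-d_a$. This forces $\kappa=p_a$, hence $d_b=1$. We then call $a$ \emph{single}.

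Otherwise there is a second arrow $a\to c$, and we call $a$ \emph{double}. By (P1), $K_{ca}=(C_1/C)K_{ba}(u+y_b)/(u-y)$ with $C_1\ne0$. The column sum gives
\[
 (u-p_a)\big(C(u-y)+C_1(u+y_b)\big)=2(y+p_a)(u-\kappa)(u-y).
\]
Since $y+y_b=r_{cb}>0$, setting $u=y$ shows that $p_a=y$. Then
\begin{equation}\label{CC}
 C(u-y)+C_1(u+y_b)=4y(u-\kappa),
\end{equation}
so $\kappa\ne y$ and $\kappa\ne-y_b$. Thus $d_b=[y][-\kappa]\ne1$, and \eqref{cancel} gives $y_b=y$ and $p_b=-\kappa\ne y$. In particular $b$ has an arrow and is not double, so it is single.

We now have $K_{ca}=C_1u/((u+y)(u+p_b))$, which has a simple pole at $-y$. If $a\to c$ were direct, the analogue of \eqref{shape2} would give it at least a double pole there. So the arrow of $b$ ends at $c$. Finally, \eqref{CC} gives $C=2(y-p_b)$ and $C_1=2(y+p_b)$, and both must be positive. In summary:
\begin{itemize}
\item A species $a$ has no arrow if and only if $d_a=1$. We then call it \emph{inert}.
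\item A single species has an inert target.
\item A double species $a$ has arrows to a single species $b$, its \emph{partner}, and to the target $c$ of $b$. Moreover $p_a=y_a=y_b>|p_b|$, $K_{ba}=d_b-d_a$ and $K_{ca}=1-d_b$.
\end{itemize}

\paragraph{Step 2: two columns.}
Let $j<a$ with $a$ not inert. Equation \eqref{D} reads $[p_j][-\kappa_{ja}]=[y_a][p_a]$, so
\begin{equation}\label{below1}
 p_j\in\{y_a,p_a\}.
\end{equation}
If $a$ is single, Lemma~\ref{direct} also requires $(u+p_a)(u+x_a)[p_j]$ to be a polynomial with constant term $-x_ap_a$. For $p_j\ne0$ the pole must cancel, and for $p_j=0$ the constant term gives $x_ap_a=0$. In both cases $p_j\in\{x_a,p_a\}$. Hence
\begin{equation}\label{below2}
 p_j=p_a\qquad\text{or}\qquad p_j=x_a=y_a\qquad\qquad(j<a,\ a\text{ single}).
\end{equation}

Next let $i<j$ be single, with arrows $i\to b$ and $j\to c$. They cannot cross, by (P4), and $b\ne j$ because $b$ is inert. Two possibilities remain.
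\begin{itemize}
\item[(a)] $c\le b$. By (P2) or (P4), $p_i=p_j$. If $c<b$, then also $y_c=x_j$.
\item[(b)] $b<j$. Then (P3) gives $(u+p_i)(u-y_i)=(u+p_j)(u+x_j)$. Since $x_j+y_i>0$, we get $p_i=x_j$ and $p_j=-y_i$. In particular $p_i\ne p_j$.
\end{itemize}
So case (a) occurs exactly when $p_i=p_j$. Consequently, single species with a common value of $p_a$ have all their targets above the highest of them, and their target map is non-increasing and satisfies \eqref{nestcond}.

\paragraph{Step 3: the three families.}
Let $s$ be the highest species that is not inert. It is single, since a double species lies below its partner. Put $p=p_s$ and $J=\{j<s:p_j\ne p\}$.

If $J$ is empty there is no double species, because a double species and its partner have different values of $p_a$. By Step 2, the boundary is a nest on $\{1,\dots,N\}$. This is family I.

Suppose that $J$ is not empty. By \eqref{below2}, every $j\in J$ has $p_j=w$, where $w=x_s=y_s>0$. No such $j$ is inert, since $y_j+w=r_{sj}>0$. A single species $j\in J$ falls under case (b) with $s$, so
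\begin{equation}\label{neg}
 p=-y_j<0\qquad\text{for every single }j\in J .
\end{equation}

Every double species $a$ lies in $J$. Otherwise $p=p_a=y_a>0$ while its partner lies in $J$, contradicting \eqref{neg}. Thus $y_a=p_a=w$ for every double species, and its partner is not in $J$.

The set $J$ is an initial segment $\{1,\dots,t\}$. Indeed, let $j<a$ with $a\in J$ and $j\notin J$. Then \eqref{below1} gives $p=y_a>0$. This is impossible if $a$ is double, since $y_a=w\ne p$. It is impossible by \eqref{neg} if $a$ is single.

The species above $t$ therefore form a nest with parameter $p$. By \eqref{below2} with $j=t$, its sources satisfy $x_a=y_a=w$. Let $\ell$ be its lowest source. The species strictly between $t$ and $\ell$ are inert and have $y_j=-p$. By case (b), the target of a single species in $J$ is one of them.

Suppose that some $a\in J$ is double, with partner $b\ge\ell$. If $b>\ell$, the arrows $a\to b$ and $\ell\to\pi(\ell)$ cross. By (P4) there would be an arrow $\ell\to b$, which is impossible because $b$ is not inert. So $b=\ell$. Now apply Lemma~\ref{direct} to $a\to\ell$, for which $\kappa=-p$ and $d_\ell=[w][p]$. A species $j$ with $t<j<\ell$ would have
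\[
 F_j=\frac{(u-p)(u+p)(u+w)}{u-w},
\]
which is not a polynomial since $|p|<w$. Hence $\ell=t+1$. No target is then available for a single species in $J$, so all of $J$ is double. This is family II.

Otherwise all of $J$ is single. By Step 2, $J$ is the set of sources of a nest on $\{1,\dots,\ell-1\}$ with parameter $w$, and $y_a=-p$ on $J$ by \eqref{neg}. This is family III. In all three cases $K$ is the matrix \eqref{Kexpl}.

\paragraph{Step 4: the converse.}
Let $K$ be given by \eqref{Kexpl} and let $\bar u=-u$. Then \eqref{arrow} holds. We check the three groups of equations of Section~\ref{sec:comp}.

\emph{Equation \eqref{D}.} For $a<b$, either $d_b=1$, or $p_a=p_b$, or $p_a=w=y_b$. The equation holds with $\kappa_{ab}=p_a$, $-y_b$ or $-p$ respectively.

\emph{Equation \eqref{A}.} It is trivial when there is no arrow $a\to b$, because there is then no path $a\to m\to b$ either.

An arrow of a nest is direct and has the form \eqref{shape}, with $d_b=1$ and $\kappa=p_a$. Each $D_j=d_j$ appears in the last column of \eqref{F}. In particular, $[y_j][x_a]$ covers the case $j\le t<a$, and $[\kappa][-y]$ covers an arrow of the second nest of family III when $j$ is a source of the first.

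The arrow $a\to\ell$ of family II is direct and has the form \eqref{shape} with $\kappa=-p$. Here $D_j=[w][-p]$ for $j\le t$, while $D_j=1$ or $[-p][-w]$ for $j\ge\ell$. These values also appear in \eqref{F}.

There remains the arrow $a\to c=\pi(\ell)$ of family II, which is not direct. For $j\ge\ell$, the relations $K_{ca}=K_{c\ell}$ and $d_a+K_{\ell a}=d_\ell$ give $T^j_{ca}=T^j_{c\ell}$. So \eqref{A} is the same equation as for the arrow $\ell\to c$. For $j\le t$, the equations \eqref{A} for $b=\ell$ and $b=c$ have the same coefficients, since $x_\ell=x_c=w$. Moreover
\[
 T^j_{\ell a}+T^j_{ca}=(1-d'_a)\lambda_{aj}(u,-v)d_a+\lambda_{\ell j}(u,-v)(1-d_a).
\]
Their sum is thus the equation of a direct arrow with entry $1-d_a$, with $d_b=1$ and $y=\kappa=w$. It holds by Lemma~\ref{direct}, because $d_j=[y_j][w]$. Subtracting the equation for $b=\ell$ gives the one for $b=c$.

\emph{Pairs of arrows.} Inside a nest, (P2) and (P4) follow from \eqref{nestcond}. In family III, an arrow of one nest and an arrow of the other satisfy (P3), as computed in case (b). In family II, let $a\le t$ and let $j$ be any source of the nest. Then
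\[
 K_{\pi(\ell),a}=K_{\pi(j),j}\propto\frac{u+w}{u-w}\,K_{\ell a}.
\]
This gives (P1) for the column $a$, and (P3) for $a\to\ell$ and $j\to\pi(j)$. The arrow $a\to\pi(\ell)$ satisfies (P2) or (P4) with $j\to\pi(j)$, just as $\ell\to\pi(\ell)$ does. Finally, two double species have the same off-diagonal entries, which is the situation noted after (P4). This completes the proof of Theorem~\ref{main}.\qed

\subsection{Commuting charges}

Sklyanin's proof that transfer matrices commute inverts a partial transpose of the $R$-matrix, which is singular for the TASEP. At equal rates one can take a limit of the ASEP, but no such deformation is available here. We use instead products of the kind introduced by Fomin and Kirillov \cite{FK}.

Let $K$ and $\bar K$ be the matrices of the two boundaries of an integrable model, with $\bar K$ the mirror image of a matrix \eqref{Kexpl}. A closed boundary has $K=1$. Put $R_i(u)=\R_i(u,\infty)$ and $\mathcal F(u)=R_{L-1}(u)\cdots R_1(u)$, and define
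\[
 \tr^-(u)=\mathcal F(u)K_1(u)\mathcal F(-u)^{-1},\qquad \tr^+(u)=\mathcal F(-u)^{-1}\bar K_L(u)\mathcal F(u),\qquad\tr^0(u)=\mathcal F(u)\mathcal F(-u)^{-1}.
\]

\begin{proposition}\label{charges}
Define $Q_k$ by $\log\tr^-(u)+\log\tr^+(u)-\log\tr^0(u)=\sum_{k\ge1}Q_ku^{-k}$. Each $Q_k$ is a sum of terms acting on at most $k+1$ consecutive sites. One has $Q_1=2M$ and $[Q_k,Q_l]=0$ for $k+l\le L$. The $Q_k$ with $k$ odd and $k\le L-2$ are linearly independent.
\end{proposition}

\begin{proof}
Add a site $0$ occupied by species $1$ and a site $L+1$ occupied by species $N$. On such configurations $\R_0$ and $\R_L$ act as the identity. Let $P(u,v)=R_{L-1}(u)\cdots R_0(u)\,R_L(v)\cdots R_1(v)$. Repeated use of \eqref{YBE} with $z=\infty$ gives $\R_L(u,v)P(u,v)=P(v,u)\R_0(u,v)$. Hence $\mathcal F(u)$ and $\mathcal F(v)$ commute.

Sklyanin's dressing argument \cite{Skl} uses only \eqref{YBE} and \eqref{RE}. It shows that $\tr^-$ satisfies \eqref{RE}, with $\R_L$ in place of $\R$. Since $\R_L$ acts as the identity, $[\tr^-(u),\tr^-(v)]=0$. The mirror symmetry sends $\R(u,v)$ to $\R(-v,-u)$ and $\mathcal F(u)$ to $\mathcal F(-u)^{-1}$, so the same holds for $\tr^+$.

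Let $Q^\pm_k$ and $Q^0_k$ be the coefficients of the three logarithms. By the Baker--Campbell--Hausdorff formula, each is a sum of nested commutators of at most $k$ terms acting on one bond or one boundary site. This gives locality and $Q_1=2M$. It also shows that $\delta^-_k=Q_k^--Q^0_k$ acts on the first $k$ sites and $\delta^+_k=Q_k^+-Q^0_k$ on the last $k$ sites. Since $Q_k=Q^0_k+\delta^-_k+\delta^+_k$,
\[
 [Q_k,Q_l]=[Q^-_k,Q^-_l]+[Q^+_k,Q^+_l]-[Q^0_k,Q^0_l]+[\delta^-_k,\delta^+_l]+[\delta^+_k,\delta^-_l].
\]
Every term vanishes when $k+l\le L$.

Finally, consider one particle $N$ among holes. Away from the last site, $\mathcal F(u)$ moves it by $k$ steps with amplitude $(1-g)g^k$, where $g=r_{N1}/(u+y_1)$. So $\log\mathcal F(u)$ does so with amplitude $g^k/k$ for $k\ge1$. For odd $k$, the corresponding entry of $Q_k$ is $2r_{N1}^k/k$, because $\delta^\pm_k$ cannot change two sites at distance $k$. This entry vanishes in $Q_j$ for $j<k$, which proves independence.
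\end{proof}

\section{A specific example}\label{sec:example}

We take the model \eqref{signed} with $0<z_1<\dots<z_n$, $z_{-b}=-z_b$ and $p,\bar p>-z_1$:
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{|c|c|c|}\hline
 \text{Left}&\text{Bulk}&\text{Right}\\ \hline
 -b\xrightarrow{\ z_b+p\ }b&b\,a\xrightarrow{\ z_b-z_a\ }a\,b\quad(b>a)&b\xrightarrow{\ z_b+\bar p\ }-b\\ \hline
\end{array}
\]
The bulk is Karimipour's overtaking dynamics \cite{Kar}, in which species $b$ has velocity $z_b$. Each wall reverses the velocity of a particle that runs into it. The number $\mu_b$ of particles of species $\pm b$ is conserved.

Each sector $\mu=(\mu_1,\dots,\mu_n)$ has a unique stationary state. Indeed, from any configuration one can reverse the negative particles one by one at the left wall and then sort the result. So one configuration is reachable from all the others.

\begin{proposition}
For a configuration $\tau$ and $\xi\in\mathbb R_+^L$, let $h_i=\sum_{j\le i}\operatorname{sgn}(\tau_j)\xi_j$ and $h_*=\min_{0\le i\le L}h_i$. The stationary probability of $\tau$ in its sector is $W(\tau)/Z_\mu$, where
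\begin{equation}\label{weight}
 W(\tau)=\int_{\mathbb R_+^L}\exp\Big(p\,h_*-\bar p\,(h_L-h_*)-\sum_{i=1}^Lz_{|\tau_i|}\,\xi_i\Big)\,d\xi .
\end{equation}
The normalisations are generated by
\begin{equation}\label{gf}
 \sum_\mu Z_\mu\,\zeta_1^{\mu_1}\cdots\zeta_n^{\mu_n}=\Big(1-\sum_{b=1}^n\frac{\gamma_b}{z_b+p}\Big)^{-1}\Big(1-\sum_{b=1}^n\frac{\gamma_b}{z_b+\bar p}\Big)^{-1},
\end{equation}
where $\gamma_a=\zeta_a+\dots$ are the power series defined by $\zeta_a=\gamma_a\big(1-\sum_{b=1}^n\gamma_b/(z_a+z_b)\big)$. If $\mu_b\ge1$, the currents of species $\pm b$ are $\pm Z_{\mu-\epsilon_b}/Z_\mu$, where $\epsilon_b$ is the $b$-th unit vector.
\end{proposition}

\begin{proof}
We have $-h_*\le\sum_{\tau_i<0}\xi_i$ and $h_L-h_*\le\sum_{\tau_i>0}\xi_i$. So \eqref{weight} is finite, positive and analytic for $p,\bar p>-z_1$, and it is enough to treat $p,\bar p>0$. For $b>0$, define bounded operators on $L^2(\mathbb R_+)$ by
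\[
 (X_bf)(h)=\int_0^\infty e^{-z_b\xi}f(h+\xi)\,d\xi,\qquad (X_{-b}f)(h)=\int_0^he^{-z_b\xi}f(h-\xi)\,d\xi .
\]
Let $\langle U|$ and $|V\rangle$ be the functions $(p+\bar p)e^{-ph}$ and $e^{-\bar ph}$, so that $\langle U|V\rangle=1$. Integrating over the starting point $h>-h_*$ shows that $W(\tau)=\langle U|X_{\tau_1}\cdots X_{\tau_L}|V\rangle$. Composing the kernels gives
\begin{gather}
 (z_b-z_a)X_bX_a=\operatorname{sgn}(b)X_a-\operatorname{sgn}(a)X_b\qquad(b>a),\label{alg}\\
 (z_b+p)\langle U|X_{-b}=\langle U|,\qquad(z_b+\bar p)X_b|V\rangle=|V\rangle\qquad(b>0).\label{algb}
\end{gather}
Let $X$ and $\varepsilon$ be the column vectors with entries $X_a$ and $\operatorname{sgn}(a)$. These relations read
\[
 \m\,X\otimes X=X\otimes\varepsilon-\varepsilon\otimes X,\qquad\langle U|BX=\varepsilon\langle U|,\qquad\bar BX|V\rangle=-\varepsilon|V\rangle .
\]
The terms of $MW$ therefore cancel in pairs, as in \cite{DEHP}. The current of species $b>0$ is $z_b+p$ times the probability that $\tau_1=-b$, and that of species $-b$ is its opposite. By \eqref{algb} it equals $Z_{\mu-\epsilon_b}/Z_\mu$.

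For $a,b>0$, relation \eqref{alg} gives $(z_a+z_b)X_aX_{-b}=X_a+X_{-b}$. Hence
\[
 1-\sum_{b=1}^n\zeta_b(X_b+X_{-b})=\Big(1-\sum_{b=1}^n\gamma_bX_b\Big)\Big(1-\sum_{b=1}^n\gamma_bX_{-b}\Big).
\]
Invert both sides as power series and place them between $\langle U|$ and $|V\rangle$. By \eqref{algb}, this gives \eqref{gf}.
\end{proof}

Up to normalisation, the bulk algebra \eqref{alg} is that of Karimipour \cite{Kar}; see also \cite{IPR}. For one species, reweighted walks appear in \cite{ED} and the factorisation used for \eqref{gf} is reviewed in \cite{BE}. The new ingredient is the pair of boundaries supplied by Theorem~\ref{main}, which fit this algebra for every $n$.

\section{Conclusion}

We have determined all forward boundaries that solve the reflection equation of the multi-species TASEP with rates $x_b+y_a$. For two species this answers, for such boundaries, the question raised in \cite{CMRV}. The semi-permeable model stays integrable for arbitrary rates, one new boundary appears, and full permeability forces equal rates. The last statement holds for any number of species. When some particle numbers are conserved, many unequal rates are allowed, as in \eqref{signed}.

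Several questions are left aside. We have not classified boundaries with moves against the bulk direction. Our negative statements concern the reflection equation for the $R$-matrix \eqref{Rmat}, and they do not exclude other methods of exact solution. Proposition~\ref{charges} gives a number of commuting local charges proportional to $L$, but we have not constructed a commuting transfer matrix that contains both boundaries at finite $L$. Such a matrix would be the natural starting point for the Bethe Ansatz.

\end{document}
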